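\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\prob}{\mathcal{P}(\R^d)}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Uniqueness for Reversed HLS Inequalities and Free Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the bilinear reversed Hardy-Littlewood-Sobolev inequality has exactly one optimal pair up to symmetries, for all exponents and dimensions, and that its Euler-Lagrange system has no other positive solution. The kernel may be any positive power of the Euclidean norm, or a power $k\ge1$ of an arbitrary norm. The main tool is a comparison of two critical points by optimal transport, which needs no radial symmetry. It also gives uniqueness of stationary states for aggregation with fast diffusion when $m\ge\frac{2d}{2d+k}$. For large $k$ this is far below the threshold of displacement convexity, and we show by counterexamples that it is asymptotically sharp.
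\end{abstract}
\maketitle

\section{Introduction}

Let $0<m<1$ and let $W\ge0$ be an even kernel on $\R^d$, the main example being a power $W=N^k$ of a norm $N$. Our subject is uniqueness for the free energy
\begin{equation}\label{F}
\mF[\rho]=\frac1{m-1}\int\rho^m\,dx+\frac12\iint W(x-y)\rho(x)\rho(y)\,dx\,dy,
\end{equation}
which decreases along solutions of $\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla W*\rho)$, and for the reversed Hardy-Littlewood-Sobolev (HLS) inequalities. These come in a bilinear form,
\begin{equation}\label{HLS2}
\iint N(x-y)^kf(x)g(y)\,dx\,dy\ge C\|f\|_p\|g\|_q,\qquad 0<p,q<1,\quad\frac1p+\frac1q=2+\frac kd,
\end{equation}
and in an interpolated form, which is equivalent to a lower bound for $\mF$,
\begin{equation}\label{HLS1}
\iint N(x-y)^kf(x)f(y)\,dx\,dy\ge C\|f\|_1^{2-1/\theta}\|f\|_m^{1/\theta},\qquad\theta:=\frac{d(1-m)}{km}<1.
\end{equation}
Here $f,g\ge0$. The two families meet on the \emph{conformal curve} $p=q=m=\frac{2d}{2d+k}$, where $\theta=\frac12$.

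Earlier work is almost entirely Euclidean. Inequality \eqref{HLS2} is due to Dou and Zhu \cite{DZ}, see also \cite{Be}. Its optimizers on the conformal curve were classified in \cite{DZ,NN} by moving spheres, following \cite{Li}. For $p\ne q$, optimizers exist \cite{NN} and solutions of the Euler-Lagrange system are radial \cite{Liu}, but we know of no uniqueness result apart from the explicit case $k=2$ in \cite{GPX}. For the classical HLS inequality with $-d<2-d\le k<0$, the corresponding question was recently settled in \cite{Lu} by radial symmetry and total positivity. The affine inequalities of \cite{HL} compare general norms with the Euclidean one, but do not identify the optimizers for a given norm.

Inequality \eqref{HLS1} was found by Carrillo and Delgadino \cite{CD} and by Dolbeault, Frank and Hoffmann \cite{DFH}. Minimizers of $\mF$ exist among probability measures and may contain a Dirac mass \cite{CDFL}. In \cite{CDDFH} they are shown to be unique in two cases. One is $2\le k\le4$, by the linear convexity of \cite{Lo}. The other is $k\ge1$ and $m\ge1-\frac1d$, by McCann's displacement convexity \cite{Mc97}. Only the second mechanism applies to general convex kernels.

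Section 3 solves the uniqueness problem for \eqref{HLS2} for all $d$, $p$ and $q$ (Theorem~\ref{thm:bil}). This holds for every norm if $k\ge1$, and for every $k>0$ if the norm is Euclidean. We prove that all critical points are optimizers, and so classify the positive solutions of the Lane-Emden integral system with negative exponents.

Our results on $\mF$ are displayed in Fig.~\ref{fig}. Section 4 shows that for every norm, $k\ge1$ and $m\ge\frac{2d}{2d+k}$ there is exactly one stationary state up to translation, and that it is the only minimizer (Theorem~\ref{thm:F}). For $m\ge\frac{2d}{2d+k-1}$, homogeneity can be replaced by the convexity of $W^{1/k}$. Both thresholds tend to $0$ as $k\to\infty$. Section 5 shows that for suitable norms uniqueness fails just below the conformal curve (Theorem~\ref{thm:non}). We do not treat non-Euclidean norms with $k<1$, nor the Euclidean free energy below the conformal curve.

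The main argument is short. A critical pair of \eqref{HLS2} defines a coupling $W(x-y)f(x)g(y)$ of $f^p$ and $g^q$. Given two such pairs, we transport the marginals of one coupling to those of the other. Criticality of the first pair bounds the mean stretching of distances from below. Criticality of the second gives the matching upper bound, because the two couplings now have equal marginals. Transport between powers of the unknown functions is familiar from \cite{Ba,CNV}, and stationarity is combined with radial transport in \cite{CCH}. The use of two couplings with equal marginals appears to be new.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.6cm,y=4cm]
\fill[gray!40] plot[domain=1:16,samples=60] (\x,{6/(6+\x)}) -- (16,1) -- (1,1) -- cycle;
\draw[->] (0,0)--(16.5,0) node[below] {$k$};
\draw[->] (0,0)--(0,1.1) node[above] {$m$};
\draw[thick] (0,1)--(16,1) node[right] {$m=1$};
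\draw[thick,blue] (0,0.667)--(16,0.667) node[right] {$m=1-\frac1d$};
\draw[thick,red,dashed] plot[domain=0:16,samples=60] (\x,{6/(6+\x)});
\draw[thick] plot[domain=0:16,samples=60] (\x,{3/(3+\x)});
\node[right,red] at (16,0.3) {$m=\frac{2d}{2d+k}$};
\node[right] at (16,0.13) {$m=\frac d{d+k}$};
\node at (11,0.52) {\bf A};
\node at (7,0.38) {\bf B};
\node at (3,0.2) {\bf C};
\node[below] at (1,0) {$1$};
\end{tikzpicture}
\caption{The kernels $W=N^k$, schematically. Zone A: the stationary state is unique for every norm. Zone B: minimizers exist, but in high dimensions they need not be unique. Zone C: $\mF$ is unbounded below. Displacement convexity stops at the blue line.}
\label{fig}
\end{figure}

\section{Preliminaries}

We write $\jp x=1+|x|$, and $A\asymp B$ if $A/B$ lies between two positive constants. We set
\[
I[f,g]=\iint W(x-y)f(x)g(y)\,dx\,dy,\qquad I[f]=I[f,f],
\]
and likewise for measures. For $k\ge1$, we call $W$ \emph{admissible of order $k$} if $W=w^k$, where $w\ge0$ is convex, even and vanishes exactly at the origin, and if $W(x)\asymp|x|^\ell$ on $\{|x|\ge1\}$ for some $\ell$. Any finite sum of powers of norms, with exponents at least $k$, is an example. Convexity gives $\ell\ge k$ and
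\begin{equation}\label{W}
W(\lambda x)\le\lambda^kW(x)\ \text{ for }0<\lambda\le1,\qquad x\cdot\nabla W\ge kW,\qquad|\nabla W|\le C\jp x^{\ell-1}.
\end{equation}

\begin{lemma}\label{lem:pot}
Let $W$ be admissible, or let $W=|x|^k$ with $\ell=k\in(0,1)$. Suppose that $g\ge0$ is not a.e.\ zero and that $W*g$ is finite at two points. Then $\int\jp y^\ell g<\infty$ and $W*g\asymp\jp x^\ell$. In the second case assume also that $g\le C\jp x^{-d}$. Then $W*g$ is $C^1$ with gradient $\nabla W*g$, and $|\nabla W|*g\le C\jp x^{\ell-1}$.
\end{lemma}

\begin{proof}
For $x_1\ne x_2$ we have $W(x_1-y)+W(x_2-y)\asymp\jp y^\ell$, which bounds the moment. Hence $W*g$ is continuous, positive and at most $C\jp x^\ell$. Restricting $g$ to a ball gives the lower bound at infinity. The gradient estimate follows from \eqref{W} in the first case, and by splitting the integral at $|x-y|=\jp x/2$ in the second. Locally, $\nabla W*g$ is a uniform limit of sums of convolutions of an $L^1$ function with an $L^\infty$ function, so it is continuous.
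\end{proof}

Let $\nu_0,\nu_1$ be positive probability densities on $\R^d$. By the Brenier-McCann theorem \cite{Mc95}, there is a convex $\varphi:\R^d\to\R$ whose gradient $T$ pushes $\nu_0$ forward to $\nu_1$. We call $j=(\det D^2\varphi)^{1/d}$ the \emph{stretch} of $T$, where $D^2\varphi$ is the absolutely continuous part of the Hessian. By \cite[Theorem 4.4]{Mc97},
\begin{equation}\label{MA}
\nu_1(T)\,j^d=\nu_0\ \text{ a.e.},\qquad\text{and so}\qquad\int\psi(T)\,j^d\,dx=\int\psi\,dx\ \text{ for all }\psi\ge0.
\end{equation}

\begin{lemma}\label{lem:T}
Assume that $\nu_0,\nu_1\asymp\jp x^{-\beta}$ with $\beta>d$, that $\nu_0\in C^1$, and that $|\nabla\nu_0|\le C\jp x^{-\beta-1}$. Then $|Tx|\le C\jp x$, the stretch is bounded, and
\begin{equation}\label{ibp}
-\int T\cdot\nabla\nu_0\ge d\int j\,\nu_0.
\end{equation}
If equality holds and $j$ equals a constant $\lambda$, then $Tx=\lambda x+z$ for some $z\in\R^d$.
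\end{lemma}

\begin{proof}
Let $Tx\ne0$ and $e=Tx/|Tx|$. On the ball with centre $x+2\jp xe$ and radius $\jp x$ we have $(y-x)\cdot e\ge|y-x|/3$. By monotonicity, $Ty\cdot(y-x)\ge Tx\cdot(y-x)$, so $|Ty|\ge|Tx|/3$ on this ball. Comparing masses,
\[
c\jp x^{d-\beta}\le\nu_1(\{|y|\ge|Tx|/3\})\le C\jp{Tx}^{d-\beta}.
\]
This bounds $T$, and then \eqref{MA} bounds $j$. Integration by parts with a cutoff now shows that the left side of \eqref{ibp} is the integral of $\nu_0$ against the measure $\Delta\varphi$. This measure dominates $\operatorname{tr}D^2\varphi\ge dj$. In case of equality, the Hessian has no singular part and equals $j\,\mathrm{Id}$.
\end{proof}

Next we recall the direct method of \cite{CD,CDDFH}. For $\mu\in\prob$ with absolutely continuous part $\rho$, set $\mF[\mu]=\frac1{m-1}\int\rho^m+\frac12I[\mu]$ if $I[\mu]<\infty$, and $\mF[\mu]=+\infty$ otherwise. For any weight $\Psi>0$ and any set $E$, H\"older's inequality gives
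\begin{equation}\label{holder}
\int_E\rho^m\le\Big(\int\Psi\,d\mu\Big)^m\Big(\int_E\Psi^{-\frac m{1-m}}\Big)^{1-m}.
\end{equation}

\begin{lemma}\label{lem:ex}
If $W$ is admissible of order $k$ and $\theta<1$, then $\mF$ has a minimizer in $\prob$.
\end{lemma}

\begin{proof}
After a translation $W*\mu(0)\le I[\mu]$, so $\int\jp x^\ell d\mu\le C(1+I[\mu])$. Since $\frac{\ell m}{1-m}>d$, the choice $\Psi=\jp x^\ell$ in \eqref{holder} gives $\mF\ge\frac12I-C(1+I)^m$. Thus there is a minimizing sequence with bounded $\ell$-th moments. It is tight, and by \eqref{holder} the tails of $\int\rho^m$ are uniformly small. Under weak convergence $I$ is lower semicontinuous, and so is $-\int\rho^m$ on balls whose boundary is null for the limit \cite[Theorem 2.34]{AFP}. Hence every limit point is a minimizer.
\end{proof}

If $W=N^k$, the minimum of $\mF$ over the dilations of $\mu$ is a strictly increasing function of
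\begin{equation}\label{Q}
Q[\mu]=|\{N\le1\}|^{k/d}\,I[\mu]\Big(\int\rho^m\Big)^{-\frac1{m\theta}}.
\end{equation}
So the minimizers of $Q$ in $\prob$ are exactly the dilations of the minimizers of $\mF$.

\section{Optimizers of the Reversed HLS Inequality}

Throughout this section $W=N^k$, where either $k\ge1$ and $N$ is any norm, or $0<k<1$ and $N$ is the Euclidean norm. A \emph{critical pair} consists of measurable functions $f,g:\R^d\to(0,\infty)$ such that
\begin{equation}\label{EL2}
W*g=c_1f^{p-1},\qquad W*f=c_2\,g^{q-1}\qquad\text{a.e., for some }c_1,c_2>0.
\end{equation}

\begin{theorem}\label{thm:bil}
Let $d\ge1$ and let $p,q\in(0,1)$ satisfy $\frac1p+\frac1q=2+\frac kd$. The best constant in \eqref{HLS2} is positive and is attained by a critical pair $(f_*,g_*)$. Every optimal pair, and more generally every critical pair, has the form
\[
f(x)=c\,f_*(\lambda x+z),\qquad g(x)=c'g_*(\lambda x+z),\qquad c,c',\lambda>0,\quad z\in\R^d.
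\]
\end{theorem}

We will use the weights
\[
\theta_1=\frac dk\Big(\frac1p-1\Big),\qquad\theta_2=\frac dk\Big(\frac1q-1\Big),\qquad\theta_1+\theta_2=1.
\]
By Lemma~\ref{lem:pot}, a critical pair is $C^1$ and satisfies
\begin{equation}\label{decay}
f\asymp\jp x^{-k-d/\theta_1},\qquad f^p\asymp\jp x^{-d/\theta_1},\qquad|\nabla f|\le Cf/\jp x,
\end{equation}
with the analogous bounds for $g$. We always normalize $\|f\|_p=\|g\|_q=1$, and then $c_1=c_2=I[f,g]$.

\begin{proof}[Proof of Theorem~\ref{thm:bil}: existence]
Let $0<\int\jp y^kg<\infty$. By the reversed H\"older inequality, the only minimizer of $I[\,\cdot\,,g]$ under the constraint $\|f\|_p=1$ is the normalized multiple of $(W*g)^{1/(p-1)}$. We call it $\mB_pg$. In particular, optimal pairs are critical.

Let $z$ minimize $W*g$, and put $\lambda^k=W*g(z)/\|g\|_1$. Among the three numbers $W(x-y)$, $W(x-z)$ and $W(z-y)$, each is at most $2^k$ times the sum of the other two. Integrating against $g(y)$ gives
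\[
W*g(x)\asymp\|g\|_1(\lambda+|x-z|)^k,
\]
with constants that depend only on $W$.

Take a normalized minimizing sequence $(f_n,g_n)$. Translate and dilate it so that $z=0$ and $\lambda=1$ for each $g_n$, and replace $f_n$ by $\mB_pg_n$. Then $f_n\asymp\jp x^{-k-d/\theta_1}$ uniformly in $n$. Along a subsequence $f_n$ has a weak-$*$ limit $f$ in $L^\infty$. Since $\theta_1<1$, we get $W*f_n\to W*f$ pointwise, with $W*f_n\asymp\jp x^k$ uniformly. By dominated convergence, $\mB_qf_n\to g_*:=\mB_qf$ and then $\mB_p\mB_qf_n\to f_*:=\mB_pg_*$ pointwise. These pairs still form a minimizing sequence. By Fatou's lemma $(f_*,g_*)$ is optimal, and the best constant is $I[f_*,g_*]>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bil}: uniqueness for $k\ge1$]
Let $(f_0,g_0)$ and $(f_1,g_1)$ be critical pairs, labelled so that the values $I_i=I[f_i,g_i]$ satisfy $I_1\le I_0$. By \eqref{EL2}, the probability density
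\[
\pi_i(x,y)=W(x-y)f_i(x)g_i(y)/I_i
\]
has marginals $f_i^p$ and $g_i^q$. Let $T$ be the Brenier map from $f_0^p$ to $f_1^p$, with stretch $j=j(x)$. Let $S$ be the Brenier map from $g_0^q$ to $g_1^q$, with stretch $h=h(y)$. Lemma~\ref{lem:T} applies to both maps by \eqref{decay}. Define
\[
D(x,y)=\frac{N(Tx-Sy)}{N(x-y)},\qquad R(x,y)=\frac{\pi_1(Tx,Sy)\,j^dh^d}{\pi_0(x,y)}.
\]
Both are positive a.e., since the diagonal is null for $f_1^p\otimes g_1^q$. By \eqref{MA}, the densities $R\pi_0$ and $\pi_0$ \emph{have the same marginals}. Moreover $f_1(T)j^d=f_0\,j^{-k\theta_1}$ and $g_1(S)h^d=g_0\,h^{-k\theta_2}$, so that
\begin{equation}\label{Dup}
D=\Big(\frac{I_1}{I_0}\Big)^{1/k}R^{1/k}j^{\theta_1}h^{\theta_2}\le\Big(\frac Rk+1-\frac1k\Big)(\theta_1j+\theta_2h).
\end{equation}
The last factor is a function of $x$ plus a function of $y$. It therefore has the same integral against $R\pi_0$ as against $\pi_0$, and
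\begin{equation}\label{up}
\iint D\,\pi_0\le\theta_1\int jf_0^p+\theta_2\int hg_0^q<\infty.
\end{equation}

In the other direction, every norm satisfies
\begin{equation}\label{tangent}
N(Tx-Sy)\ge\nabla N(x-y)\cdot(Tx-Sy)\qquad\text{a.e.}
\end{equation}
We combine this with \eqref{EL2} and \eqref{ibp} to obtain
\begin{align*}
\iint D\,\pi_0&\ge\frac1{kI_0}\iint\nabla W(x-y)\cdot(Tx-Sy)\,f_0(x)g_0(y)\\
&=\frac1k\int f_0\,T\cdot\nabla f_0^{p-1}+\frac1k\int g_0\,S\cdot\nabla g_0^{q-1}\\
&=-\frac{\theta_1}d\int T\cdot\nabla f_0^p-\frac{\theta_2}d\int S\cdot\nabla g_0^q
\ \ge\ \theta_1\int jf_0^p+\theta_2\int hg_0^q.
\end{align*}
The integrals converge absolutely because $T$ and $S$ grow at most linearly.

In view of \eqref{up}, all these inequalities are equalities. Equality in \eqref{Dup} gives $j(x)=h(y)$ for a.e.\ $(x,y)$, so both stretches equal a constant $\lambda$. By Lemma~\ref{lem:T}, $Tx=\lambda x+z$ and $Sy=\lambda y+z'$. Adding the equalities \eqref{tangent} at $x-y=\xi$ and at $x-y=-\xi$, we find
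\[
N(z-z'+\lambda\xi)+N(z-z'-\lambda\xi)=2\lambda N(\xi)\qquad\text{for a.e. }\xi.
\]
Letting $\xi\to0$ gives $z=z'$, and the claim follows from \eqref{MA}.
\end{proof}

\subsection{Euclidean kernels with $0<k<1$}

Here \eqref{Dup} fails. We work instead with the balls in the layer cake decomposition of $f$ and $g$, an idea that also underlies \cite{DYY}. Two lemmas are needed. The symmetry in the first is due to Liu \cite{Liu}. We give a short proof based on the continuous Steiner symmetrization argument of \cite{CHVY}.

\begin{lemma}\label{lem:sym}
The two functions of a critical pair are radial about a common point. Their radial derivatives are negative away from that point.
\end{lemma}

\begin{lemma}\label{lem:G}
Let $G(t,s)=\int_{|x|<e^t}\int_{|y|<e^s}|x-y|^k\,dy\,dx$. Then $\log G$ is convex on $\R^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Write $x=(x_1,x')$. For $0<t<f(x)$, let $J$ be the component of $\{f(\cdot,x')>t\}$ containing $x_1$, and let $c_f(x,t)$ be its midpoint. Define $c_g$ likewise. By \eqref{EL2}, $W*g$ takes equal values at the two ends of $J$, so $\int_J\partial_1W*g\,dx_1=0$. Multiply by $\arctan c_f$, sum over the components and integrate in $(x',t)$. Adding the same identity for $g$ gives
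\begin{equation}\label{steiner}
\iint_{0<t<f(x)}\iint_{0<s<g(y)}\big(\arctan c_f(x,t)-\arctan c_g(y,s)\big)\,\partial_1W(x-y)=0.
\end{equation}
This integral converges absolutely by Lemma~\ref{lem:pot}. For intervals $J,J'$ with midpoints $c,c'$, and $\delta=c-c'$, we have
\[
\int_J\int_{J'}\partial_1W(x-y)\,dy_1dx_1=\int_0^\infty\partial_1W(\xi,x'-y')\big(\Lambda(\xi-\delta)-\Lambda(\xi+\delta)\big)\,d\xi,
\]
where $\Lambda=1_{J-c}*1_{J'-c'}$ is even, compactly supported and nonincreasing in $|\xi|$. This quantity has the strict sign of $\delta$. So \eqref{steiner} forces $c_f$ and $c_g$ to equal one constant a.e. Hence $f$ and $g$ are symmetric about, and nonincreasing away from, a common hyperplane. This holds in every direction.

The $d$ coordinate hyperplanes so obtained meet at a centre of symmetry. Every other hyperplane of symmetry bisects the mass of $f>0$, and so contains this centre. Thus $f$ and $g$ are radial and nonincreasing, say about $0$. For $r>0$,
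\[
\partial_1W*g(re_1)=\int_{\xi_1>0}\partial_1W(\xi)\big(g(r-\xi_1,\xi')-g(r+\xi_1,\xi')\big)\,d\xi>0,
\]
since the integrand is nonnegative and $g$ is not periodic. By \eqref{EL2}, $f$ has negative radial derivative. The same holds for $g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
We have $G=e^{dt+(d+k)s}\Gamma(t-s)$, where $\Gamma(\tau)=\iint_{B_1\times B_1}|e^\tau x-y|^k$. So it suffices to show that $\Gamma$ is log-convex.

Let $d\ge2$, and identify $\mathbb C$ with a coordinate plane of $\R^d$. For each $y$, the function $\zeta\mapsto\log|\zeta-y|$ has the form $\frac12\log(|\zeta-\zeta_0|^2+b^2)$, so it is subharmonic on $\mathbb C$. Integrals of log-subharmonic functions are log-subharmonic. Hence $\log\int_{B_1}|\zeta-y|^kdy$ is subharmonic and radial, and therefore convex in $\log|\zeta|$. We set $|\zeta|=e^\tau|x|$ and integrate in $x$, which preserves log-convexity.

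For $d=1$ and $r=e^\tau\le1$, the function $\Gamma$ is a positive multiple of
\[
\frac{(1+r)^{k+2}-(1-r)^{k+2}}{2r}=\sum_{n\ge0}\binom{k+2}{2n+1}r^{2n}.
\]
The coefficients are positive for $0<k<1$, so $\Gamma$ is log-convex on $\tau\le0$. Since $\Gamma(\tau)=e^{k\tau}\Gamma(-\tau)$ and $\Gamma\in C^1$, it is log-convex on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bil}: uniqueness for $0<k<1$]
Consider first one critical pair, centred at the origin, and let $I=I[f,g]$. We regard radial functions as functions of $t=\log|x|$, and denote $\frac d{dt}$ by a dot. Set
\[
U(t)=\int_{|x|<e^t}W*g,\qquad\beta=\frac{\dot U}U,\qquad b=\frac{Uf}I,\qquad\xi(t)=\int_{|x|<e^t}f^p\,dx-b(t).
\]
The potential $W*g$ is strictly increasing and asymptotic to $\|g\|_1|x|^k$. Hence $\beta>d$, with $\beta(-\infty)=d$ and $\beta(+\infty)=d+k$. From \eqref{EL2},
\begin{equation}\label{layers}
\beta b=d|B_1|e^{dt}f^p,\qquad\dot\xi=-\frac{U\dot f}I>0,\qquad\dot b=\beta b-\dot\xi,\qquad\frac d{dt}(\beta b)=d\beta b-p\beta\dot\xi.
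\end{equation}
By \eqref{decay}, $\xi$ tends exponentially fast to $0$ and $1$ at the two ends. We use $\xi\in(0,1)$ as the new variable, and note that $t(\xi)$ is integrable.

Let $Y=(\beta-d)b>0$. By \eqref{layers}, $\dot Y=(d-p\beta)\dot\xi$ and $\frac d{dt}\log\frac{\beta b}Y=d-d(1-p)\dot\xi/Y$. In other words,
\begin{equation}\label{local}
\frac{dY}{d\xi}=d-p\beta,\qquad t=\frac1d\log\frac\beta{\beta-d}+(1-p)Z,\qquad\text{where }\ \frac{dZ}{d\xi}=\frac1Y.
\end{equation}
The function $Y$ vanishes at $\xi=0$ and at $\xi=1$, with slopes $d(1-p)>0$ and $d-p(d+k)<0$. So $Y\asymp\xi(1-\xi)$, and $Z$ has at most logarithmic singularities.

Let $V$, $\tilde\beta$ and $\zeta$ be the analogues of $U$, $\beta$ and $\xi$ with $f$ and $g$ exchanged, as functions of $s=\log|y|$. On $(0,1)^2$ define
\[
\Phi=\log G\big(t(\xi),s(\zeta)\big),\qquad\pi=\frac{I\,e^\Phi}{U(t(\xi))\,V(s(\zeta))}.
\]
The layer cake formula gives $U(t)=-\int G(t,s)\dot g(s)\,ds$. Therefore
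\begin{equation}\label{marg}
\int_0^1\pi\,d\zeta=1,\qquad\int_0^1(\partial_t\log G)\,\pi\,d\zeta=\beta,
\end{equation}
and symmetrically in the other variable.

Now take two centred critical pairs, indexed by $0$ and $1$. Let $\Delta$ denote the difference of a quantity between them at fixed $(\xi,\zeta)$. The function $\beta\mapsto\log\frac\beta{\beta-d}$ is decreasing. So \eqref{local} and an integration by parts, whose boundary terms vanish, give
\begin{equation}\label{neg}
\int_0^1\Delta\beta\,\Delta t\,d\xi\le(1-p)\int_0^1\Delta\beta\,\Delta Z\,d\xi=-\frac{1-p}p\int_0^1\frac{(\Delta Y)^2}{Y_0Y_1}\,d\xi.
\end{equation}
In the same way $\int\Delta\tilde\beta\,\Delta s\,d\zeta\le0$. On the other hand, $\pi_0$ and $\pi_1$ have the same marginals, and so
\[
0\le\iint\Delta\pi\,\Delta\log\pi=\iint\Delta\pi\,\Delta\Phi\le\int_0^1\Delta\beta\,\Delta t\,d\xi+\int_0^1\Delta\tilde\beta\,\Delta s\,d\zeta.
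\]
In the last step we used Lemma~\ref{lem:G} and \eqref{marg}. Against $\pi_1$ we bounded $\Delta\Phi$ from above by the tangent at $(t_1,s_1)$, and against $\pi_0$ from below by the tangent at $(t_0,s_0)$. All terms are integrable, because $\log G$, $\log U$ and $\log V$ are Lipschitz in $(t,s)$.

Comparison with \eqref{neg} yields $Y_0=Y_1$. By \eqref{local}, $\beta_0=\beta_1$ and $\Delta t$ is constant. Then $b_0=b_1$, and the first identity in \eqref{layers} shows that $f_1$ is a normalized dilation of $f_0$. Since $g_i=\mB_qf_i$, the same dilation takes $g_0$ to $g_1$.
\end{proof}

\begin{corollary}
Let $a,b>0$. The system $u=W*v^{-b}$, $v=W*u^{-a}$ has a measurable solution $u,v:\R^d\to(0,\infty)$ if and only if $a,b>1$ and $\frac1{a-1}+\frac1{b-1}=\frac kd$. In that case, if $(u,v)$ is one solution, then all solutions are given by
\[
\big(\lambda^{-\frac d{a-1}}u(\lambda x+z),\ \lambda^{-\frac d{b-1}}v(\lambda x+z)\big),\qquad\lambda>0,\quad z\in\R^d.
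\]
\end{corollary}

\begin{proof}
Necessity is a Pohozaev identity, as in \cite{Lei}. By Lemma~\ref{lem:pot}, $u,v\asymp\jp x^k$, and $f=u^{-a}$, $g=v^{-b}$ have finite $k$-th moments. So $a,b>1+\frac dk$, and $I:=I[f,g]=\int u^{1-a}=\int v^{1-b}$ satisfies
\[
kI=\iint(x-y)\cdot\nabla W(x-y)\,fg=\int u^{-a}x\cdot\nabla u+\int v^{-b}y\cdot\nabla v=\frac{dI}{a-1}+\frac{dI}{b-1}.
\]
The rest is Theorem~\ref{thm:bil} with $p=1-\frac1a$ and $q=1-\frac1b$. Indeed, since $ab\ne1$, exactly one choice of the amplitudes makes $c_1=c_2=1$ in \eqref{EL2}.
\end{proof}

\section{Minimizers of the Free Energy}

A \emph{stationary state} is a positive probability density $\rho$ such that
\begin{equation}\label{EL1}
\frac m{1-m}\rho^{m-1}=W*\rho+L\qquad\text{a.e., for some }L\in\R.
\end{equation}
We assume neither boundedness nor symmetry.

\begin{theorem}\label{thm:F}
Let $d\ge1$ and $k\ge1$. Assume one of the following:
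\begin{itemize}
\item[(i)] $W=N^k$ for a norm $N$, and $\frac{2d}{2d+k}\le m<1$;
\item[(ii)] $W$ is admissible of order $k$, and $\frac{2d}{2d+k-1}\le m<1$.
\end{itemize}
Then there is exactly one stationary state up to translation. It is bounded, and its translates are the only minimizers of $\mF$ in $\prob$.
\end{theorem}

The conditions on $m$ read $\theta\le\frac12$ in (i), and $k(1-2\theta)\ge1$ in (ii). We first determine the sign of the multiplier $L$.

\begin{lemma}\label{lem:L}
Let $W$ be admissible of order $k$, and let $\theta\le\frac12$. Then every minimizer of $\mF$ is a stationary state. For every stationary state, $I=I[\rho]$ and $B=\frac m{1-m}\int\rho^m$ satisfy
\begin{equation}\label{virial}
B=I+L,\qquad I\le2\theta B,\qquad L\ge(1-2\theta)B,
\end{equation}
with equalities if $W=N^k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:L}]
Let $\mu$ be a minimizer, with absolutely continuous part $\rho$. Then $\rho>0$ a.e. Otherwise, moving a mass $\eps$ to a bounded subset of $\{\rho=0\}$ would gain $c\eps^m$ and cost $O(\eps)$. The variations $(1+\eps\phi)\mu$, with $\phi$ bounded and $\int\phi\,d\mu=0$, give the identity of measures
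\[
\tfrac m{1-m}\rho^m\,dx=(W*\mu+L)\,\mu
\]
for some $L$. Thus $B=I[\mu]+L$. By \eqref{W}, the contraction of $\mu$ by a factor $\lambda<1$ has energy at most $-\lambda^{d(1-m)}B/m+\lambda^kI[\mu]/2$. Letting $\lambda\to1$, minimality gives $I[\mu]\le2\theta B$, and so $L\ge0$. Since $W*\mu>0$, the measure $\mu$ has no singular part and \eqref{EL1} holds.

Now let $\rho$ be any stationary state, and put $u=W*\rho+L\ge0$. By Lemma~\ref{lem:pot}, $I$ is finite, and multiplying \eqref{EL1} by $\rho$ gives $B=I+L$. We have $\rho\nabla u=-\nabla\rho^m$ in distributions, as one sees by replacing $u$ with $u+\eps$ and using dominated convergence. Therefore
\[
\frac k2I\le\frac12\iint(x-y)\cdot\nabla W(x-y)\rho(x)\rho(y)=\int\rho\,x\cdot\nabla u=d\int\rho^m=k\theta B.
\]
The first step is an equality if $W=N^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
By Lemmas~\ref{lem:ex} and \ref{lem:L}, it suffices to show that any two stationary states $\rho_0,\rho_1$ are bounded and are translates of each other. Since $L_i\ge0$, we have $\rho_i^{m-1}\asymp\jp x^\ell$, which gives boundedness. Set
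\[
\nu_i=\frac{\rho_i^m}{\int\rho_i^m},\qquad\alpha_i=\frac{L_i}{B_i},\qquad\pi_i(x,y)=\frac{W(x-y)\rho_i(x)\rho_i(y)}{B_i}.
\]
By \eqref{EL1}, both marginals of $\pi_i$ equal $\nu_i-\alpha_i\rho_i$. Let $T$ be the Brenier map from $\nu_0$ to $\nu_1$, with stretch $j$. Lemma~\ref{lem:T} applies to it, by Lemma~\ref{lem:pot}. Define $\lambda$ by $B_1/B_0=\lambda^{mk\theta}$. Then \eqref{MA} gives
\begin{equation}\label{a}
a:=\frac{\rho_1(T)j^d}{\rho_0}=\Big(\frac\lambda j\Big)^{k\theta},\qquad\int a\rho_0=1.
\end{equation}

Write $W=w^k$ and $D=w(Tx-Ty)/w(x-y)$. We use the convexity of $w$, the identity $\rho_0\nabla W*\rho_0=-\frac{k\theta}dB_0\nabla\nu_0$ and \eqref{ibp}, and obtain
\begin{equation}\label{star}
\begin{split}
\iint(D-1)\pi_0&\ge\frac1{kB_0}\iint\nabla W(x-y)\cdot\big(Tx-Ty-(x-y)\big)\rho_0(x)\rho_0(y)\\
&=-\frac{2\theta}d\int(Tx-x)\cdot\nabla\nu_0\ \ge\ 2\theta\int(j-1)\nu_0.
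\end{split}
\end{equation}
In each case we show that $j=1$ and that equality holds in \eqref{star}. By Lemma~\ref{lem:T}, $T$ is then a translation, and \eqref{a} finishes the proof.

\emph{Case (i).} Label the states so that $\lambda\ge1$. Here $\alpha_0=\alpha_1=1-2\theta$, and $\pi_0$ has mass $2\theta$. With $A=a^{-2/k}=(j/\lambda)^{2\theta}$, inequality \eqref{star} becomes
\begin{equation}\label{star1}
\iint D\,\pi_0\ge2\theta\lambda\int A^{\frac1{2\theta}}\nu_0.
\end{equation}
Let $R=\lambda^{-mk\theta}D^ka(x)a(y)$. Then $R\pi_0=\pi_1(Tx,Ty)j(x)^dj(y)^d$, and both marginals of this density equal $\nu_0-(1-2\theta)a\rho_0$. Hence
\begin{align*}
\lambda^{-m\theta}\iint D\,\pi_0&=\iint R^{1/k}\sqrt{A(x)A(y)}\,\pi_0\le\iint\Big(\frac Rk+1-\frac1k\Big)\frac{A(x)+A(y)}2\,\pi_0\\
&=\int A\nu_0-(1-2\theta)\int A\Big(\frac ak+1-\frac1k\Big)\rho_0\\
&\le\int A\nu_0-(1-2\theta)\ \le\ 2\theta\int A^{\frac1{2\theta}}\nu_0.
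\end{align*}
The last line uses $A(\frac ak+1-\frac1k)\ge a^{-1/k}$ and $\int a^{-1/k}\rho_0\ge1$, and then Young's inequality. Since $m\theta<1$, comparison with \eqref{star1} gives $\lambda=1$ and equality throughout. In particular $A(x)=A(y)$ a.e. So $a$ is constant, and $j=1$ by \eqref{a}.

\emph{Case (ii).} Let $n=k(1-2\theta)\ge1$, and define $\sigma>0$ by $I_1/I_0=\lambda^{2k\theta}\sigma^n$. Define $P\ge0$ by
\[
D=P^{1-2\theta}j(x)^\theta j(y)^\theta.
\]
Then $P^n=\lambda^{-2k\theta}D^ka(x)a(y)$, and by \eqref{MA} its mean with respect to $\pi_0$ is $\sigma^n$. So the mean of $P$ is at most $\sigma$. By \eqref{a} and Jensen's inequality, $\int j\rho_0\ge\lambda$, with equality only if $j=\lambda$. The arithmetic-geometric mean inequality now gives
\[
\iint D\,\pi_0\le(1-2\theta)(1-\alpha_0)\sigma+2\theta\int j\nu_0-2\theta\alpha_0\lambda.
\]
We combine this with \eqref{star}, and then exchange the two states, to find
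\begin{equation}\label{kappa}
\kappa_0(\lambda-1)\le\sigma-1,\qquad\kappa_1\Big(\frac1\lambda-1\Big)\le\frac1\sigma-1,\qquad\text{where }\ \kappa_i=\frac{2\theta L_i}{(1-2\theta)I_i}.
\end{equation}
By \eqref{virial}, $\kappa_i\ge1$. Suppose that $\lambda>1$. Then $\sigma\ge\lambda$ and $\kappa_1\ge\frac\lambda\sigma\cdot\frac{\sigma-1}{\lambda-1}\ge\frac\lambda\sigma\kappa_0$. It follows that
\[
\frac{I_1}{I_0}\ge\lambda^k,\qquad\frac{L_1}{L_0}=\frac{\kappa_1I_1}{\kappa_0I_0}\ge\lambda^{2k\theta+1}\sigma^{n-1}\ge\lambda^k.
\]
Since $B_i=I_i+L_i$, we get $\lambda^{mk\theta}\ge\lambda^k$, which is false. By symmetry $\lambda=1$, and \eqref{kappa} gives $\sigma=1$. So every inequality leading to \eqref{kappa} is an equality. As $\alpha_0>0$, this includes $\int j\rho_0=\lambda$, and hence $j=1$.
\end{proof}

Since the minimizers of \eqref{Q} are the dilations of those of $\mF$, we obtain the following.

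\begin{corollary}
For every norm, $k\ge1$ and $\frac{2d}{2d+k}\le m<1$, inequality \eqref{HLS1} has exactly one optimizer up to translations, dilations and constant factors.
\end{corollary}

\section{Non-uniqueness in Zone B}

\begin{theorem}\label{thm:non}
Let $k\ge2$ be an integer and let $\frac{2^{k-1}}{2^k-1}<\theta_*<1$. There are a dimension $d$, a norm $N$ on $\R^d$ and an exponent
\[
\frac d{d+\theta_*k}\le m<\frac{2d}{2d+k}
\]
such that $\mF$, with $W=N^k$, has two minimizers in $\prob$ that are not translates of each other.
\end{theorem}

\begin{remark}
Since $\frac{2^{k-1}}{2^k-1}\to\frac12$, the condition $\theta\le\frac12$ in Theorem~\ref{thm:F}(i) cannot be relaxed to $\theta\le\frac12+\eps$ for any fixed $\eps>0$. The same number $\frac{2^{k-1}}{2^k-1}$ appears in \cite[Section 4]{CD}, in a criterion that excludes condensation.
\end{remark}

The example is the product of a cube and a Euclidean ball of much smaller dimension. The reason for this choice is that two random points of a cube are almost a diameter apart, while for a ball their distance is about $\sqrt2$ times the radius. The ball factor can thus spread at no cost while there is no mass near the origin, and must contract once there is some. We show that this change happens by a jump.

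Fix a small rational $\gamma\in(0,\frac12)$. Let $d$ range over the large integers for which $d''=\gamma d$ is an integer, and put $d'=d-d''$. For $x=(x',x'')\in\R^{d'}\times\R^{d''}$ set
\[
N(x)=\max\{|x'|_\infty,|x''|\},\qquad s(x)=|x''|.
\]
Let $r(x)$ be the $n$-th largest of $|x_1|,\dots,|x_{d'}|$, where $n=\lceil d^{2/3}\rceil$. A measure is \emph{symmetric} if it is invariant under signed permutations of $x'$ and under $x''\mapsto-x''$. We use $\theta\in[\frac12,\theta_*]$ as the parameter, and put $\tau=k\theta$, so that $m=\frac d{d+\tau}$. For a random variable $r\ge0$ and a number $h\ge0$, define
\[
H=\E[z\log z]\ \text{ with }z=\frac{r^\tau}{\E r^\tau},\qquad\quad F_\theta(h)=(2^k-2)e^{(\frac1\theta-2)h}+2e^{(\frac1\theta-1)h}.
\]
Note that $H\ge0$ is invariant under dilations.

\begin{lemma}\label{lem:limit}
Let $d\to\infty$ and $\theta_d\to\theta$, and let $\mu_d$ be symmetric minimizers of $Q$ with $\int N^kd\mu_d=1$. Along a subsequence, the law of $(r,s)$ under $\mu_d$ converges, and so does $H$. The limit has finite $k$-th moments, $\E r^\tau$ and $\E s^\tau$ are positive, and
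\begin{equation}\label{limit}
\frac{\E\max\{r+\tilde r,s\}^k}{\big((\E r^\tau)^{1-\gamma}(\E s^\tau)^\gamma\big)^{1/\theta}}\le\min\Big\{2^{-k\gamma/2}F_\theta(0),\ \inf_{h\ge0}F_\theta(h)\Big\},
\end{equation}
where $\tilde r$ is a copy of $r$ independent of $(r,s)$.
\end{lemma}

\begin{lemma}\label{lem:gap}
Let $\gamma$ be small enough, depending on $k$ and $\theta_*$. Then every limit in Lemma~\ref{lem:limit} has $H\ne\gamma^{3/4}$. Moreover $H<\gamma^{3/4}$ if $\theta=\frac12$, and $H>\gamma^{3/4}$ if $\theta=\theta_*$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Since $r,s\le N$, the laws of $(r,s,N)$ converge along a subsequence. Functions whose growth exponent stays below $k$ are uniformly integrable.

We begin with two competitors. Let $K=\{N\le1\}$. Place a mass $M=e^{-h}$ uniformly on $K$ and the rest at the origin. Then $I\le2^kM^2+2M(1-M)$, so $Q\le F_{\theta_d}(h)$. Next take the uniform distribution on $\{|x'|_\infty\le1,\ |x''|\le\sqrt2\}$. Independent samples satisfy $|X''-Y''|\to2$ in probability, so $Q\le2^{k-k\gamma/2}+o(1)$. Hence $\limsup Q[\mu_d]$ is at most the right side of \eqref{limit}.

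Now let $X,Y$ be independent with law $\mu_d$. By convexity and the symmetry $Y''\mapsto-Y''$,
\[
I[\mu_d]\ge\E\max\{|X'-Y'|_\infty,s(X)\}^k.
\]
Apply an independent uniform signed permutation to $Y'$, which does not change the law. The positions of the $n$ largest absolute coordinates of $X'$ and of $Y'$ then have a hypergeometric number of indices in common. Its mean is $n^2/d'\to\infty$, and its variance is at most its mean. At these indices the relative signs are independent and uniform. So $|X'-Y'|_\infty\ge r(X)+r(Y)$ with probability tending to one, and
\[
\liminf I[\mu_d]\ge\E\max\{r+\tilde r,s\}^k.
\]

For the entropy, fix $\eps\in(0,1)$ and put $r_\eps=r+\eps(1+|x'|_\infty)$ and $s_\eps=s+\eps$. The set $\{r_\eps\le t\}\subset\R^{d'}$ is empty for $t<\eps$. Its volume is at most $\binom{d'}n\eps^{-n}(2t)^{d'}=e^{o(d)}(2t)^{d'}$. The layer cake formula in each factor gives
\[
\int r_\eps^{-d'-1}s_\eps^{-d''-1}\,dx\le e^{o(d)}|K|.
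\]
Apply \eqref{holder} with $\Psi=(r_\eps^{d'+1}s_\eps^{d''+1})^{(1-m)/m}$, and note that $\frac{1-m}m=k\theta_d/d$. Letting $d\to\infty$ and then $\eps\to0$, we find
\[
\limsup|K|^{m-1}\int\rho_d^m\le\E\big[r^{(1-\gamma)\tau}s^{\gamma\tau}\big]\le(\E r^\tau)^{1-\gamma}(\E s^\tau)^\gamma.
\]
The left side is positive, because $Q[\mu_d]$ is bounded and $I[\mu_d]\ge1$ by Jensen's inequality. This proves \eqref{limit}. The convergence of $H$ follows by uniform integrability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Constants depend only on $k$ and $\theta_*$. Scale $(r,s)$ so that $\E r^\tau=1$, and let $S=\E s^k\ge(\E s^\tau)^{1/\theta}$. By \eqref{limit}, $S\le2^kS^\gamma$, so $S\le4^k$. Jensen's inequality for the probability measure with density $z=r^\tau$ gives $\E r^i\ge e^{(i/\tau-1)H}$ for $i\ge1$. In particular $\delta:=\E r^k-e^{(1/\theta-1)H}\ge0$. Expanding $(r+\tilde r)^k$ in \eqref{limit}, we obtain
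\begin{equation}\label{gap}
F_\theta(H)+2\delta+\E\big(s^k-(r+\tilde r)^k\big)_+\le S^\gamma\min\Big\{2^{-k\gamma/2}F_\theta(0),\ \inf_{h\ge0}F_\theta(h)\Big\}.
\end{equation}
Thus $F_\theta(H)\le(1+C\gamma)\inf F_\theta$. For $\theta=\frac12$ we have $F_\theta(h)=2^k-2+2e^h$, and so $H\le C\gamma$. For $\theta=\theta_*$ we have $F_\theta'(0)=2^k/\theta_*-2^{k+1}+2<0$, and so $H\ge c>0$. This proves the last two assertions.

Suppose that $H=\gamma^{3/4}$ along a sequence $\gamma\to0$, where $\theta$ may vary. The minimum in \eqref{gap} is at most
\[
\tfrac12\big(2^{-k\gamma/2}F_\theta(0)+F_\theta(2H)\big)\le F_\theta(H)+CH^2-c\gamma\le(1-c'\gamma)F_\theta(H).
\]
Therefore
\begin{equation}\label{three}
\liminf S>1,\qquad\delta\le C\gamma,\qquad\E\big(s^k-(r+\tilde r)^k\big)_+\le C\gamma.
\end{equation}
Let $\alpha=\frac1\theta-1$ and $\psi(z)=z(z^\alpha-1-\alpha\log z)\ge0$. Then $\E\psi(z)=\delta+O(H^2)\le C\gamma$. For each $\eta\in(0,1)$,
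\[
z\log z-z+1\le1_{\{r\le\eta\}}+C_\eta\psi(z).
\]
Indeed, the left side is at most $1$ on $[0,1]$ and has a double zero at $z=1$. The function $\psi$ has an exactly double zero there, has no other positive zero, and grows faster at infinity. Taking expectations gives $\mathbb P(\tilde r\le\eta)\ge H/2$ for small $\gamma$. By independence and \eqref{three},
\[
S\le\E(r+\eta)^k+C\gamma/H.
\]
Since $\E r^k=e^{\alpha H}+\delta\to1$, we get $\limsup S\le(1+\eta)^k$. For small $\eta$ this contradicts \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Fix $\gamma$ as in Lemma~\ref{lem:gap}. Suppose that for all $d$ and all $\theta\in[\frac12,\theta_*]$ the minimizer of $\mF$ is unique up to translation. Let $\mu_{d,\theta}$ be the one with barycentre zero. By uniqueness it is symmetric, and it minimizes $Q$.

For fixed $d$, the proof of Lemma~\ref{lem:ex} bounds $\int N^kd\mu_{d,\theta}\le I[\mu_{d,\theta}]$ uniformly in $\theta$. Choose $m_0\in(\frac d{d+k},\frac d{d+\theta_*k})$. Then $|t^m\log t|\le C(t^{m_0}+t)$ for the exponents under consideration. By \eqref{holder}, $\int\rho^m$ is thus Lipschitz in $m$, uniformly over measures with bounded $k$-th moment. By lower semicontinuity, every weak limit of $\mu_{d,\theta'}$ as $\theta'\to\theta$ is a minimizer with barycentre zero, and so equals $\mu_{d,\theta}$. Hence the value $H_d(\theta)$ of $H$ under $\mu_{d,\theta}$ is continuous in $\theta$.

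By Lemmas~\ref{lem:limit} and \ref{lem:gap}, applied after a dilation, $H_d(\frac12)<\gamma^{3/4}<H_d(\theta_*)$ for large $d$. So $H_d(\theta_d)=\gamma^{3/4}$ for some $\theta_d$. Passing to the limit along a subsequence contradicts Lemma~\ref{lem:gap}. Uniqueness therefore fails for some $d$ and $\theta$, and $\theta\ne\frac12$ by Theorem~\ref{thm:F}.
\end{proof}

\end{document}
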